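\documentclass{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\numberwithin{equation}{section}
\newcommand{\Or}{\mathcal O}
\newcommand{\Ce}{\mathcal C}
\newcommand{\ideal}{\mathcal I}
\newcommand{\dG}{\check G}
\newcommand{\dT}{\check T}
\newcommand{\dL}{\check L}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\dn}{\check{\mathfrak n}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimal points of canonical Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunnells and Sommers conjectured that each canonical cell of an affine Weyl group has a unique point nearest the origin, and that this point is the infinitesimal character of a completely prime maximal ideal attached to the nilpotent orbit of the cell. We prove this for every orbit in the classical types, and for the even orbits and the minimal orbit in all types. We also disprove a conjecture of Sommers relating these cells to $B$-stable ideals.
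\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group with Borel subgroup $B$. Let $\dG$ be the dual group and $\dg$ its Lie algebra.

The dominant chamber of $G$ has two well-known decompositions into unions of alcoves. The pieces of the first are the dominant sign types, indexed by the $B$-stable ideals in the nilradical of the Lie algebra of $B$. The pieces of the second are the canonical Kazhdan--Lusztig cells, indexed by the nilpotent orbits in $\dg$. Sommers studied the first in \cite{S1} with the second in view. In type $A$ every cell is a union of sign types, and Gunnells and Sommers \cite{GS} deduced that its point of minimal length is one-half of a Dynkin element. For the other types they proposed that the minimal points are infinitesimal characters of completely prime ideals, and that the cells can be recovered from the ideals by a duality.

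In this paper we prove the first proposal for all classical groups and for a large class of orbits in the exceptional groups. We also show that the second is false.

\section{Statement of Results}

Let $(X,\Phi,Y,\Phi^\vee)$ be the root datum of $G$, with Weyl group $W$ and coroot lattice $Q^\vee$. So $Y$ is the character lattice of a maximal torus $\dT\subset\dG$. The affine Weyl group $W_a=W\ltimes Q^\vee$ acts on $V=Y\otimes\mathbf R$, which carries a $W$-invariant Euclidean norm. Let $A$ be the fundamental alcove. We call $w\in W_a$ {\bf dominant} if $w(A)$ lies in the dominant chamber.

Lusztig \cite{L4} attached to the two-sided cell of $w$ a nilpotent orbit $\Or(w)\subset\dg$; the identity element gives the regular orbit. The dominant elements of a two-sided cell form a single one-sided cell, the {\bf canonical cell} \cite{LX}. Let $\Ce_\Or$ be the closure of the union of the dominant alcoves $w(A)$ with $\Or(w)=\Or$. For $x\in V$, let $J(x)$ be the maximal ideal of $U(\dg)$ with infinitesimal character $x$. The following is the first conjecture in \cite[\S5]{GS}.

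\begin{conjA}
The region $\Ce_\Or$ has a unique point $\gamma$ of minimal length. The ideal $J(\gamma)$ is completely prime, and its associated variety is $\overline\Or$.
\end{conjA}

Suppose that $\dG$ is $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, so that $Y=\mathbf Z^n$. For $x\in V$ let $M(x)$ be the multiset $\{\pm x_1,\dots,\pm x_n\}$, with one extra $0$ unless $\dG=SO_{2n}$. Call an integer $j\ge0$ {\bf paired} if it is even and $\dG$ is orthogonal, or odd and $\dG$ is symplectic. Otherwise call it {\bf free}. Paired parts occur with even multiplicity in the Jordan type $\lambda$ of an orbit.

Define a partition $\lambda^*$ as follows. In each maximal run of consecutive rows of $\lambda$ of free length, move one box from the last row of the run to the first. In the symplectic case the last run includes all the rows of length zero, and its first row simply gains a box.

\begin{thmA}\label{A}
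Conjecture A holds in types $B$, $C$ and $D$. If $\Or$ has Jordan type $\lambda$, then $M(\gamma)$ is the union of the strings
$$\tfrac{p-1}2,\ \tfrac{p-3}2,\ \dots,\ \tfrac{1-p}2,$$
where $p$ runs through the column lengths of $\lambda^*$.
\end{thmA}

For example, the orbits $(4)$, $(2,2)$, $(2,1,1)$, $(1^4)$ of $Sp_4$ have $\lambda^*=(5)$, $(3,2)$, $(2,1^3)$, $(1^5)$. Their minimal points are $(0,0)$, $(\frac12,\frac12)$, $(\frac32,\frac12)$, $(2,1)$.

Now let $G$ be of any type. The canonical cell of $\Or$ contains a unique distinguished involution $d_\Or$. Put $\mu_\Or=d_\Or(0)\in Q^\vee$. We call $\Or$ {\bf birationally Richardson} if $T^*(\dG/\check P)\to\overline\Or$ is birational for some parabolic subgroup $\check P$. Every even orbit has this property.

\begin{thmA}\label{B}
Let $G$ be of any type.
\begin{enumerate}
\item Every $x\in\Ce_\Or$ satisfies $|x|\ge\half|\mu_\Or|$, with equality only if $x=\half\mu_\Or$.
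\item Conjecture A holds if $\Or$ is birationally Richardson. Then $\gamma$ is conjugate to the half-sum of the positive roots of a Levi factor of $\check P$.
\item Conjecture A holds for the minimal orbit. Outside type $A$, $J(\gamma)$ is the Joseph ideal.
\end{enumerate}
\end{thmA}

We do not prove Conjecture A for the remaining orbits of $F_4$, $E_6$, $E_7$ and $E_8$.

An ideal $\ideal\subset\Phi^+$ determines a sign type $ST(\ideal)\subset W_a$ \cite{S1}. It also determines the nilpotent $G$-orbit $\Or_\ideal$ which meets the corresponding $B$-stable ideal densely. Sommers' duality \cite{S2} attaches a nilpotent orbit $d(\Or',C)\subset\dg$ to a nilpotent $G$-orbit $\Or'$ and a conjugacy class $C$ in its component group. The last conjecture in \cite[\S5]{GS}, due to Sommers, describes $\Ce_\Or$ as the union of Lusztig's $\tilde S$-regions with labels $(\Or',C)$ such that $d(\Or',C)=\Or$. The $\tilde S$-regions covering $ST(\ideal)$ have $\Or'=\Or_\ideal$ \cite[\S5]{GS}. So that conjecture implies the following.

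\begin{conjB}
If $w\in ST(\ideal)$, then $\Or(w)=d(\Or_\ideal,C)$ for some $C$.
\end{conjB}

\begin{thmA}\label{C}
Conjecture B is false for $G=SO_7$.
\end{thmA}

The minimal points were found in \cite{GS} in types $A$, $B_2$ and $G_2$, using the known cells \cite{Shi}. The weights in Theorem \ref{A} are not new. They belong to the family studied by McGovern \cite{M2}, and they are the unipotent infinitesimal characters of Losev, Mason-Brown and Matvieievskyi \cite{LMM}, from whom we take the completely prime ideals. Mason-Brown, Matvieievskyi and Yu \cite{MMY} characterize such weights by a different minimal length property, which does not involve cells. The weights $\mu_\Or$ were studied by Chmutova and Ostrik \cite{CO}. What we add is the lower bound for the length of an arbitrary point of a cell.

Our method is to regard a cell as the set of leading terms of an ideal of Laurent polynomials, as is done for the Lusztig--Vogan bijection in \cite{B1,O}. Section \ref{ladders} combines the polynomial method with the classical interlacing quadrature formulas. Section \ref{intervals} is a symmetric variant of Greene--Kleitman duality.

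\section{Cells and Laurent polynomials}\label{polys}

In this section $G$ is any connected reductive group. A point of $V$ is {\bf regular} if it lies in an (open) alcove. If $y$ is regular, we put $\Or(y)=\Or(w)$, where $w(A)$ is the dominant alcove meeting $Wy$.

The order on two-sided cells is the closure order on orbits \cite{B2}, and it is compatible with the weak order. So for dominant regular $y,y'$,
\begin{equation}\label{weak}
\lfloor\alpha(y)\rfloor\le\lfloor\alpha(y')\rfloor\ \text{ for all }\alpha\in\Phi^+\quad\Longrightarrow\quad\Or(y')\subset\overline{\Or(y)}.
\end{equation}
For dominant $x$ put $x^+=(1+\eta)x+\eta^2\rho^\vee$, where $\eta>0$ is small and $\rho^\vee$ is the half-sum of the positive coroots. Among the dominant alcoves whose closure contains $x$, that of $x^+$ maximizes every $\lfloor\alpha(\cdot)\rfloor$.

\begin{lem}\label{bruhat}
Let $u\le w$ in the Bruhat order and $p\in\overline A$. Then $u(p)\in\conv(Ww(p))$. If $p\in A$ and $Wu\ne Ww$, then $|u(p)|<|w(p)|$.
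\end{lem}

\begin{proof}
We may assume that $u=rw$, where $r$ is the reflection in a hyperplane $\alpha=m$ separating $A$ from $w(A)$, and $m\ge0$. If $m=0$, then $r\in W$. If $m>0$, then $\alpha(w(p))\ge m$. So $u(p)$ lies on the segment from $w(p)$ to $s_\alpha w(p)$, and in its interior if $p\in A$.
\end{proof}

Let $R=\mathbf Q[Y]$, the ring of Laurent polynomials on $\dT$. Let $\dn$ be the nilradical of a Borel subalgebra of $\dg$ containing the Lie algebra of $\dT$. Then $R$ is the rational Grothendieck group of $\dT$-equivariant coherent sheaves on $\dn$. For a closed union $Z$ of nilpotent orbits, let $R_Z\subset R$ be the span of the classes of sheaves supported on $\dn\cap Z$. It is an ideal, graded by $Y/Q^\vee$ and stable under $e^\mu\mapsto e^{-\mu}$. Equivariant $K$-theory does not distinguish $\dT$ from the Borel subgroup. So $R_Z$ is also spanned by the $\dG$-equivariant sheaves on the Springer resolution which are supported over $Z$.

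Identify $\mathbf Q[W\backslash W_a]$ with $\mathbf Q[Q^\vee]$ by sending the coset of the translation by $\mu$ to $e^\mu$. For dominant $w$, let $b_w$ be the image of the Kazhdan--Lusztig element $\sum_{u\le w}(-1)^{l(w)-l(u)}P_{u,w}(1)\,u$. We use the following result of Arkhipov and Bezrukavnikov.

\begin{thm}[\cite{AB}, {\cite[\S11]{B3}}]\label{bez}
The $b_w$ with $w$ dominant and $\Or(w)\subset Z$ form a basis of $R_Z\cap\mathbf Q[Q^\vee]$.
\end{thm}

In \cite{B3} this is stated for the Steinberg variety; see also \cite{Xi}. The form above follows by applying convolution to the structure sheaf of the Springer resolution, and conversely by pushing forward along the diagonal. In particular $R_Z$ is $W$-stable, so it does not depend on the choice of $\dn$.

\begin{lem}\label{ball}
Let $y$ be regular.
\begin{enumerate}
\item There is $b\in R_{\overline{\Or(y)}}$ with constant term $1$ such that each other exponent $\mu$ of $b$ lies in $Q^\vee$ and satisfies $|y+\mu|<|y|$. Moreover $x+\mu\in\conv(Wx)$ for all $x$ in the closure of the alcove of $y$.
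\item Suppose $f\in R_Z$ has nonzero constant term and $|y+\mu|\le|y|$ for all its exponents $\mu$. Then $\Or(y)\subset Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By $W$-stability we may assume $y=p+\nu$ with $p\in A$ and $\nu\in Q^\vee$. Let $w$ be the dominant element corresponding to $e^\nu$. Then (1) holds for $b=e^{-\nu}b_w$, by Lemma \ref{bruhat}.

For (2), write the $Q^\vee$-component of $e^\nu f$ as $\sum a_ub_u$ with $\Or(u)\subset Z$. Among the $u$ with $a_u\ne0$, take one maximizing $|u(p)|$. Its leading monomial survives in the sum, so $|u(p)|\le|y|$ whenever $a_u\ne0$. The monomial $e^\nu$ occurs in some $b_u$ with $a_u\ne0$. If $u\ne w$, then $|u(p)|>|y|$. Hence $a_w\ne0$.
\end{proof}

For $t\in\dT$, let $\Or_t$ be the $\dG$-orbit of a regular nilpotent element of the centralizer of $t$ in $\dg$.

\begin{lem}\label{tools}
\begin{enumerate}
\item If $f\in R_Z$ and $\Or_t\not\subset Z$, then $f(t)=0$.
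\item Let $L$ be a Levi subgroup of $G$ containing the maximal torus, and let $\Or_L(y)$ be the orbit attached to $y$ for $L$. Then $\Or_L(y)\subset\overline{\Or(y)}$.
\item If $\mathfrak u\subset\dn\cap Z$ is a $\dT$-stable subspace, then $\prod(1-e^{-\beta})\in R_Z$, where $\beta$ runs through the weights of $\dn/\mathfrak u$.
\item If $I\subset U(\dg)$ is a primitive ideal with associated variety $Z$ and dominant infinitesimal character $x\in V$, then $\Or(x^+)\subset Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The orbit $\Or_t$ contains a $t$-fixed point of $\dn$. A sheaf supported on $Z$ has zero derived fiber at this point, and the trace of $t$ on the derived fiber is the value of its class at $t$.

(2) Derived restriction from $\dn$ to its intersection with the Lie algebra of $\dL$ induces the identity on $R$ and preserves supports. Apply Lemma \ref{ball}(1) for $G$ and Lemma \ref{ball}(2) for $L$.

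(3) This is the class of the Koszul complex of $\mathfrak u$.

(4) By Duflo's theorem, $I$ is the annihilator of a simple highest weight module. Up to a twist, the associated graded module is an equivariant sheaf on $\dn$ supported on $Z$. Its class is a monomial times the numerator $\sum_{x'\in Wx}a_{x'}e^{x'}$ of the character. Take a small generic $\delta$, and let $x'$ maximize $(\delta,x')$ subject to $a_{x'}\ne0$. Lemma \ref{ball}(2) gives $\Or(x'+\delta)\subset Z$. Now use \eqref{weak}.
\end{proof}

\section{Distinguished involutions}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Write $x=w(p)$, with $p\in\overline A$ and $w$ in the canonical cell of $\Or$. This is a right cell containing $d_\Or$. So the Kazhdan--Lusztig element of $d_\Or$ occurs in the product of those of $w$ and $w^{-1}$ \cite{L2}. Therefore $d_\Or=uv^{-1}$ for some $u,v\le w$. If $\sigma\in W$ is the linear part of $uv^{-1}$, then
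$$\mu_\Or=uv^{-1}(0)=u(p)-\sigma(v(p)).$$
Both $u(p)$ and $v(p)$ lie in $\conv(Wx)$ by Lemma \ref{bruhat}. Hence $|\mu_\Or|\le2|x|$. Equality forces $u(p)\in Wx$ and $\mu_\Or=2u(p)$. Since $x$ and $\mu_\Or$ are dominant, this gives $\mu_\Or=2x$.
\end{proof}

\begin{lem}\label{max}
Let $I$ be a primitive ideal with associated variety $\overline\Or$ and dominant infinitesimal character $x\in V$. If $\Or\subset\overline{\Or(x^+)}$, then $x\in\Ce_\Or$ and $I=J(x)$. The hypothesis holds if $2x=\mu_\Or$.
\end{lem}

\begin{proof}
Lemma \ref{tools}(4) gives $\Or(x^+)=\Or$. Applied to $J(x)\supset I$, it shows that $J(x)$ and $I$ have the same associated variety. So they are equal.

The involution $d_\Or$ is minimal in its double coset, so $d_\Or(A)$ contains $(1-\eta)\mu_\Or+\eta^2\rho^\vee$. Suppose $2x=\mu_\Or$. If $\alpha(x)>0$, then $\lfloor\alpha(x)\rfloor\le2\alpha(x)-1$. So \eqref{weak} gives $\Or(d_\Or)\subset\overline{\Or(x^+)}$.
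\end{proof}

To compute $\mu_\Or$ we use Bezrukavnikov's theorem \cite{B1,B2}; see also \cite{O,CO}. The involution $d_\Or$ corresponds to the simple perverse coherent sheaf extending the trivial bundle on $\Or$. This sheaf is the Cohen--Macaulay module $\mathbf C[\Or]$. Thus, as a virtual $\dG$-module,
\begin{equation}\label{lead}
\mathbf C[\Or]=\pm\Ind_{\dT}^{\dG}\mu_\Or+\sum_{|\mu|<|\mu_\Or|}m_\mu\Ind_{\dT}^{\dG}\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $\dL$ be a Levi factor of $\check P$, with Weyl group $W_L$ and half-sum of positive roots $\rho_L$. By \cite{M1},
$$\mathbf C[\Or]=\Ind_{\dL}^{\dG}\mathbf C=\sum_{v\in W_L}\sgn(v)\Ind_{\dT}^{\dG}(\rho_L-v\rho_L).$$
So $\mu_\Or$ is conjugate to $2\rho_L$. The kernel of the action of $U(\dg)$ on half-forms on $\dG/\check P$ is completely prime. It has associated variety $\overline\Or$ and infinitesimal character $\rho_L$. Apply Lemma \ref{max} and part (1).
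\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Type $A$ is covered by part (2). Outside type $A$, the Joseph ideal is the only completely prime primitive ideal attached to the minimal orbit \cite{J}. So types $B$, $C$, $D$ follow from Theorem \ref{A}, proved below. Type $G_2$ is in \cite{GS}.

In the remaining types let $J(x)$ be the Joseph ideal, with $x$ dominant. Then $U(\dg)/J(x)\cong\mathbf C[\Or]$ as a $\dG$-module. This module equals $\sum a_{x'}\Ind_{\dT}^{\dG}(x-x')$, where $\sum a_{x'}e^{x'}$ is the numerator of the character of the simple module of highest weight $x-\rho^\vee$; see \cite{BV}. By \eqref{lead}, Lemma \ref{max} and part (1), it suffices to show that $a_{-x}\ne0$.

In type $F_4$ the weight $x$ is regular, so the numerator is the alternating sum over the integral Weyl group. This group has type $B_4$ and contains $-1$.

In type $E$ we have $x=\rho^\vee-\omega$, where $\omega$ is the fundamental weight of the branch node $\alpha$. The numerator generates the reflection representation tensored with the sign \cite{BV}. It is antisymmetric under the simple reflections other than $s_\alpha$. Hence $a_{vx}=\sgn(v)\langle v\alpha,\omega\rangle$. The longest element of $W$ sends $x$ to $-x$ and $\alpha$ to $-\alpha$, so $a_{-x}=\pm1$.
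\end{proof}

\section{A lower bound in the classical types}\label{ladders}

In Sections \ref{ladders}--\ref{proofA}, $\dG$ is $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$. We take $y$ {\bf generic}, meaning that $1,y_1,\dots,y_n$ are linearly independent over $\mathbf Q$. We also take $y_1>\dots>y_n>0$. In type $D$ this is harmless, since changing the sign of $y_n$ changes neither $M(y)$ nor the Jordan type of $\Or(y)$.

Write $M=M(y)$ and $N=|M|$. The value of a root of $G$ on $y$ is a difference of two points of $M$, and no two points of $M$ differ by an integer. Let $e\in\Or(y)$, and let $\Lambda_k(e)$ be the sum of the $k$ largest Jordan blocks of $e$.

An integer is {\bf good for $k$} if it is congruent modulo $2$ to $k$ in the orthogonal case, and to $0$ in the symplectic case. Let $\lfloor\sigma\rfloor_k$ be the largest such integer which is at most $\sigma$. Observe that $\Lambda_k(e)$ is good for $k$ exactly when the first $k$ rows contain an even number of rows of paired length.

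Fix $j\ge1$. Scan the positive points of $M$ from the largest to the smallest. Keep a point unless $j$ of the points already kept lie within distance $1$ of it. Let $P=P_j$ be the set of kept points and $E=E_j$ the set of rejected ones. A unit interval contains at most $j$ points of $P$, and $[a,a+1]$ contains exactly $j$ of them if $a\in E$.

A {\bf ladder} of length $\kappa$ is a sequence of closed unit intervals $U_1,\dots,U_{2\kappa}$ such that $U_{2\kappa+1-i}=-U_i$ and consecutive centers increase by amounts in $[0,1]$. Its {\bf weight} $\sigma$ counts the points of $M$ lying in at least two of the $U_i$, plus half of those lying in exactly one. By symmetry $\sigma$ is an integer.

\begin{prop}\label{ladder}
For a ladder of length $\kappa\ge0$ and weight $\sigma$,
$$\Lambda_\kappa(e)\ge\lfloor\sigma\rfloor_\kappa\qquad\text{and}\qquad\rank e^j\ge\lfloor\sigma\rfloor_\kappa-j\kappa+2|E'|,$$
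where $E'$ is the set of points of $E$ outside the ladder.
\end{prop}

\begin{proof}
Cover $E'$ by disjoint intervals $[a,a+1]$, each starting at the least point of $E'$ not yet covered. Form the Levi subgroup with one $GL$ factor for the coordinates in each such interval, one classical factor for the coordinates in the ladder, and a torus for the rest. For each $GL$ factor, $y$ lies in the fundamental alcove. The regular orbits of these factors contribute $2|E'|$ to the rank of the $j$-th power. Also $\rank e^j\ge\Lambda_\kappa(e)-j\kappa$ for any nilpotent $e$. By Lemma \ref{tools}(2), it therefore suffices to prove the first inequality when $\kappa\ge1$ and the ladder covers $M$.

\emph{Step 1: moving $y$ next to a vertex.} Call a point of $M$ single or double according as it lies in one $U_i$ or in several. A nonnegative point of some $U_i$ with $i\le\kappa$ lies in $U_\kappa\cap U_{\kappa+1}$. Label a single point $u>0$ of $U_i$ by $i-\kappa-\half$. Label a double point $u\ge0$ by $i-\kappa$, where $i\ge\kappa$ is least with $u\in U_i\cap U_{i+1}$. Extend the labels to an odd function on $M$; it is weakly increasing.

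Let $x_a$ be the label of $y_a$. Put $x'_a=x_a$ if $y_a$ is single and $x'_a=-x_a$ if it is double. Set $y^*=x+\eta x'+\eta^2y$, with $\eta>0$ small.

Suppose that the labels of $u<u'$ differ by $l$. If $l=0$ or both points are single, then $u'-u<l+1$. If exactly one is single, then $u'-u<l+\half$. If both are double and $l>0$, then $u'-u<l$. In each case $\lfloor u'-u\rfloor$ is at most the integer part of the corresponding difference for $y^*$. By \eqref{weak}, we may assume that $e\in\Or(y^*)$.

\emph{Step 2: a nonzero symmetric polynomial.} Suppose that $\Lambda_\kappa(e)<\lfloor\sigma\rfloor_\kappa$, and let $b$ be given by Lemma \ref{ball}(1) for $y^*$. Let $z_1,\dots,z_q$ be the coordinates on $\dT$ corresponding to the double $y_a$, and $v_1,\dots,v_m$ those corresponding to the single $y_a$. Thus $\sigma=2q+m+\epsilon$, where $\epsilon=N-2n$. Let $\bar x$ be the $z$-part of $x$. Let $g$ be the sum of the transforms of $e^{\bar x}b$ under the signed permutations of the $z$'s.

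If $\tau$ is such a signed permutation and $\mu=\tau\bar x-\bar x\ne0$, then
$$|y^*+\mu|^2-|y^*|^2=2\eta\bigl(|\bar x|^2-(\tau\bar x,\bar x)\bigr)+O(\eta^2)>0.$$
So $\mu$ is not an exponent of $b$. Hence $e^{\bar x}$ occurs in $g$, and $g\ne0$.

Every exponent $\mu$ of $b$ satisfies $|x_a+\mu_a|\le\kappa-\half$ for all $a$. Therefore $g$ is a symmetric polynomial of degree at most $\kappa-1$ in each $z_a+z_a^{-1}$. Its exponents in each $v_a$ lie in a range of $2\kappa$ consecutive integers. By Lemma \ref{tools}(1), $g(t)=0$ whenever $\Lambda_\kappa(\Or_t)\ge\lfloor\sigma\rfloor_\kappa$.

\emph{Step 3: vanishing on a grid.} Choose distinct complex numbers $\xi_0,\dots,\xi_\kappa$ with $\xi_0=2$ and $\xi_\kappa=-2$. Choose $c\ne0$ and put $c_i=c/\prod_{l\ne i}(\xi_i-\xi_l)$. By Lagrange interpolation, for polynomials $F$ of degree at most $\kappa-1$,
$$\phi(F):=\sum_{i\text{ even}}c_iF(\xi_i)=-\sum_{i\text{ odd}}c_iF(\xi_i).$$
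These functionals $\phi$ are Zariski dense in the $\kappa$-dimensional space of all functionals. Indeed, for two choices of the data, the even nodes together number at most $\kappa$, and so do the odd nodes. Thus $\phi$ determines both sums, and hence determines the $\kappa$ parameters up to finitely many choices.

Let $S_+$ (respectively $S_-$) be the set of $z$ such that $z+z^{-1}$ is an even (respectively odd) node. These are disjoint sets of size $\kappa$. Fix $v\in(S_+\cup S_-)^m$, with $m_\pm$ coordinates in $S_\pm$, and let $t=(z,v)$ with $z\in S_\pm^q$.

A regular nilpotent element of the centralizer of $t$ has one Jordan block on each eigenspace of $t$ in the natural representation. The exception is an orthogonal eigenspace of even dimension $d$, where the blocks are $d-1$ and $1$. Taking the largest block for each eigenvalue in $S_\pm$ gives
$$\Lambda_\kappa(\Or_t)\ge L_\pm:=2(q+m_\pm)+\begin{cases}0&\dG=Sp_{2n},\\ |S_\pm\cap\{1\}|-|S_\pm\cap\{-1\}|&\dG=SO_{2n+1},\\ -|S_\pm\cap\{1,-1\}|&\dG=SO_{2n}.\end{cases}$$
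Both $L_+$ and $L_-$ are good for $\kappa$, and $L_++L_-=2(\sigma-1)$. So one of them is at least $\lfloor\sigma\rfloor_\kappa$. Hence $g(\cdot,v)$ vanishes on $S_+^q$ or on $S_-^q$. In either case $\phi^{\otimes q}(g)$ vanishes at $v$.

Thus $\phi^{\otimes q}(g)$ vanishes on a grid with $2\kappa$ values in each variable, and so it is zero. By density, $\phi^{\otimes q}(g)=0$ for every functional $\phi$. Since $g$ is symmetric, polarization gives $g=0$, a contradiction.
\end{proof}

\begin{cor}\label{window}
Let $U$ be an interval of integer length $k\ge1$ containing $0$. Then $\lfloor\,|M\cap U|\,\rfloor_k\le\Lambda_k(e)$. In particular $|M\cap U|\le\Lambda_k(e)+1$, and equality is possible only if $\Lambda_k(e)$ is good for $k$.
\end{cor}

\begin{proof}
Cut $U$ into $k$ unit intervals. Together with their negatives, they form a ladder of weight at least $|M\cap U|$.
\end{proof}

\section{Lemmas on intervals}\label{intervals}

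Keep $j$, $P$, $E$ as above, and put $\Sigma=M\setminus(E\cup-E)$. Let $r\ge0$ be least such that every unit interval contains at most $j+r$ points of $\Sigma$. Put $D_j=2|E|+r$. Then
\begin{equation}\label{D}
D_j=\max\bigl(|M\cap(U_1\cup\dots\cup U_k)|-jk\bigr),
\end{equation}
the maximum being over all $k\ge0$ and all disjoint intervals $U_i$ of length at most $1$. Indeed, only an interval containing $0$ can contain more than $j$ points of $\Sigma$, so the right side is at most $D_j$. For equality, take an interval containing $j+r$ points of $\Sigma$ if $r>0$. Then cover the rest of $\pm E$ greedily outwards by intervals $\pm[a,a+1]$ with $a\in E$.

By a {\bf chain} we mean a subset of $M$ whose consecutive differences exceed $1$.

\begin{lem}\label{free}
If $j$ is free, then $\rank e^j\le D_j$.
\end{lem}

\begin{proof}
In the orthogonal case put $r'=r$. In the symplectic case let $r'$ be the odd number among $r$ and $r+1$. Delete $r'$ consecutive points from the middle of $\Sigma$, symmetrically except perhaps for one extra negative point.

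The remaining points $f_1<\dots<f_c$ satisfy $f_{p+j}-f_p>1$. For if these two points straddle the deleted block, they are at least $j+r$ places apart in $\Sigma$. Otherwise they have the same sign, or $r'=0$. Also $f_{c+1-p}=-f_p$, except possibly for a middle point, which is nonnegative. If $N$ is odd we may replace a middle point by $0$.

The residue classes of $p$ modulo $j$ give $j$ chains, permuted by $p\mapsto c+1-p$. In the symplectic case $c$ and $j$ are even, so no chain is fixed. In the orthogonal case $j$ is odd, so exactly one is fixed. Let $\dL$ have a $GL$ factor for each pair of opposite chains, an orthogonal factor on the coordinates of the fixed chain, and a torus for the rest. For a suitable positive system, every simple root of $L$ exceeds $1$ on $y$. So $y-\rho_L$ is dominant for $L$.

The Weyl denominator $\sum_{v\in W_L}\sgn(v)e^{v\rho_L-\rho_L}$ therefore satisfies the condition in Lemma \ref{ball}(2). By Lemma \ref{tools}(3), $e$ is conjugate into the nilradical of a parabolic subalgebra with Levi factor that of $\dL$. This nilradical acts by zero on the quotients of a flag, and $j$ of the quotients have total dimension at least $c$. Hence $\dim\ker e^j\ge c=N-2|E|-r'$. The natural representation has dimension $N$ in the orthogonal case and $N-1$ in the symplectic case, and the lemma follows.
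\end{proof}

\begin{lem}\label{paired}
Let $j\ge1$ be paired. Then $\rank e^j\ge D_j-1$. If equality holds, there is an integer $K$ such that
\begin{enumerate}
\item $D_{j+1}\le D_j-K$;
\item every interval of integer length $k>K$ contains fewer than $D_j+jk$ points of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For paired $j$, the bound for $\rank e^j$ in Proposition \ref{ladder} is congruent to $\kappa$ modulo $2$. Call a ladder \emph{full} if
$$\sigma\ge j\kappa+r+2|E\setminus E'|.$$
A full ladder gives $\rank e^j\ge D_j-1$, and it gives $\rank e^j\ge D_j$ if $\kappa\equiv r$ modulo $2$. If $r=0$, the empty ladder is full and we are done. So assume $r>0$.

\emph{Step 1: a full ladder.} Let $\beta_1$ be the least $z$ such that $[-z,1-z]$ contains $j+r$ points of $\Sigma$. Here $z$ ranges over $[0,\half]$ if $r$ is even and over $[\half,1]$ if $r$ is odd. If $r$ is odd and $\beta_1=\half$, two copies of $[-\half,\half]$ form a full ladder with $\kappa=1$, and we are done. Otherwise $\beta_1\in P$.

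Let $\beta_{t+1}$ be the least $\beta\in P$ such that $[\beta-1,\beta]$ contains $j$ points of $P$ exceeding $\beta_t$. This defines a chain $\beta_1<\dots<\beta_\ell$. Put $a_1=-\beta_1$ if $r$ is even, and $a_0=-\beta_1$ if $r$ is odd. Let $a_{t+1}$ be the least point of $E$ exceeding $a_t+1$. Undefined terms are $+\infty$. Note that
\begin{equation}\label{cover}
a\in E,\ a>\beta_t\quad\Longrightarrow\quad\beta_{t+1}<a+1 .
\end{equation}
Put $J_t=[\beta_t-1,\beta_t]$ and $I_t=[a_t,a_t+1]$. Consider the sequence
$$J_1,I_1,J_2,I_2,\dots\quad(r\text{ even}),\qquad I_0,J_1,I_1,J_2,\dots\quad(r\text{ odd}).$$
Its first two terms are negatives of each other. Test in turn the inequalities
$$a_1<\beta_1,\quad\beta_2<a_1+2,\quad a_2<\beta_2,\quad\beta_3<a_2+2,\quad\dots,$$
and stop at the first failure.
\begin{itemize}
\item[(a)] If $a_t<\beta_t$ fails, end the sequence with $J_t$. If moreover $\beta_t<a_{t-1}+1$, replace $J_t$ by a second copy of $I_{t-1}$.
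\item[(b)] If $\beta_{i+1}<a_i+2$ fails, end the sequence with $I_i$.
\end{itemize}
Adjoin the negatives of the terms from the third on. The inequalities which held, together with \eqref{cover}, show that the result is a ladder. Its length satisfies $\kappa\equiv r$ in case (a) and $\kappa\not\equiv r$ in case (b).

Each point of $E$ in the ladder is covered by an $I$, by the choice of the $a_t$. It is also covered by a $J$ or its replacement, by \eqref{cover}. In case (b) we use here that \eqref{cover} excludes points of $E$ from $(\beta_i,a_i+1]$. The first two intervals contribute $j+r$ to the weight from $\Sigma$. Each later interval contains $j$ points of $P$ lying in no earlier interval with the same letter. So the ladder is full. This proves the first assertion, and shows that equality forces case (b).

\emph{Step 2: case (b).} Let $\Gamma_0$ consist of $-\beta_i,\dots,-\beta_1$ and the positive $a_t$ with $t\le i$. Put $K=|\Gamma_0|$, so $K=2i-1$ for $r$ even and $K=2i$ for $r$ odd. The set
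$$\Gamma=\Gamma_0\cup\{\pm\beta_t\mid t>i\}$$
is a chain, and $\Gamma_0\cap-\Gamma_0=\emptyset$. If $i<\ell$, the step from the largest point $a_i$ of $\Gamma_0$ to $\beta_{i+1}$ exceeds $2$.

Let $S=\Sigma\setminus\{\pm\beta_1,\dots,\pm\beta_\ell\}$. A unit interval not containing $0$ has at most $j-1$ points of $S$. Indeed, if it contains $j$ points of $P$, then one of them is a $\beta_t$. They cannot all follow $\beta_\ell$ or lie between consecutive $\beta$'s, by the definition of $\beta_{t+1}$. They cannot all precede $\beta_1$, since $\beta_1\le1$.

Let $r'$ be the odd number among $r-1$ and $r$. We claim that a unit interval $[-z,1-z]$ containing $0$ has at most $j-1+r'$ points of $S$. By symmetry, take $z$ in the range used to define $\beta_1$. If $z\ge\beta_1$, the interval contains $-\beta_1$. If $z<\beta_1$, it has fewer than $j+r$ points of $\Sigma$. When $r$ is even, it contains $\beta_1$ in both cases. The claim follows.

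Outside $S\cup\Gamma\cup-\Gamma$ there are $2|E|-2(K-i)$ points of $M$, and $r'+2|E|-2(K-i)=D_j-K$. So if $U$ is a union of $k$ disjoint intervals of length at most $1$, then
\begin{equation}\label{count}
|M\cap U|\le(j-1)k+D_j-K+|(\Gamma\cup-\Gamma)\cap U|.
\end{equation}
The last term is at most $2k$, so \eqref{D} gives (1).

For (2), let $U$ be an interval of length $k>K$ with at least $D_j+jk$ points of $M$. Then the last term of \eqref{count} is at least $k+K$. Now $\Gamma\cup-\Gamma=\Gamma\sqcup-\Gamma_0=-\Gamma\sqcup\Gamma_0$. So $U$ contains $\Gamma_0$ and $-\Gamma_0$, and it contains $k$ points of each of $\Gamma$ and $-\Gamma$. Since $k>K$, it contains $\beta_{i+1}$ or $-\beta_{i+1}$. Hence $U$ contains $k$ points of a chain with one step exceeding $2$. This is impossible in an interval of length $k$.
\end{proof}

\section{The minimal point in the classical types}\label{proofA}

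Fix $\Or$ of Jordan type $\lambda$. Let $\Lambda_k$ and $\Lambda_k^*$ be the partial sums of $\lambda$ and $\lambda^*$. Then $\Lambda_k^*=\Lambda_k+1$ if $\lambda_k$ and $\lambda_{k+1}$ are both free, and $\Lambda_k^*=\Lambda_k$ otherwise.

Let $\gamma$ be a dominant point with $M(\gamma)$ as in Theorem \ref{A}. For $x\in V$ and $|\theta|<\half$, let $\sigma_k(x,\theta)$ be the number of points of $M(x)$ in $[\theta-\frac k2,\theta+\frac k2]$. For $\theta\ne0$, a string of length $p$ has $\min(p,k)$ points in this interval. Hence
\begin{equation}\label{gamma}
\sigma_k(\gamma,\theta)=\Lambda^*_k\qquad(\theta\ne0).
\end{equation}

\begin{prop}\label{key}
Let $y$ be generic with $\Or(y)=\Or$, and let $|\theta|<\half$. Then
$$\sum_{k\ge1}k\bigl(\sigma_k(y,\theta)-\Lambda_k^*\bigr)\le0,$$
with equality only if every term vanishes.
\end{prop}

\begin{proof}
Write $\sigma_k=\sigma_k(y,\theta)$, and suppose $\sigma_k>\Lambda_k^*$. By Corollary \ref{window}, $\sigma_k=\Lambda_k+1$ and $\Lambda_k$ is good for $k$. Also $\lambda_k$ and $\lambda_{k+1}$ are not both free. Neither of them is a paired zero, for then $\Lambda_k=N$.

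Suppose first that $j=\lambda_k$ is paired. Since $\Lambda_k$ is good for $k$, we have $\lambda_{k-1}=j$ as well. So at most $k-2$ parts exceed $j$. On the other hand, \eqref{D} gives
$$D_j\ge\sigma_k-jk=\Lambda_k-jk+1=\rank e^j+1.$$
By Lemma \ref{paired} this is an equality, and the integer $K$ of that lemma satisfies $K\ge k$. Since $j+1$ is free, Lemma \ref{free} gives
$$\rank e^{j+1}\le D_{j+1}\le D_j-k=\rank e^j+1-k.$$
So at least $k-1$ parts exceed $j$, a contradiction.

Therefore $\lambda_k$ is free and $j=\lambda_{k+1}$ is paired. Then $\lambda_{k+2}=j$ too, and $\Lambda_{k+1}=\Lambda_k+j$ is not good for $k+1$. Extend $[\theta-\frac k2,\theta+\frac k2]$ by one unit at either end. By Corollary \ref{window} the new interval has at most $\Lambda_k+j$ points of $M$, so each extension adds at most $j-1$ points. Hence
$$\sigma_{k+2}\le\Lambda_k+1+2(j-1)=\Lambda_{k+2}-1\le\Lambda^*_{k+2}-1.$$
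Thus each positive term of the sum equals $k$, and is accompanied by a term at most $-(k+2)$ two places later.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A very even orbit is even, and it has $\lambda^*=\lambda$. Theorem \ref{B}(2) applies to it and gives the stated point. So we assume that $\Or$ is not very even. Then in type $D$ the first odd row of $\lambda$ has odd index, and in $\lambda^*$ this row is longer than the next. So $\lambda^*$ has a column of odd length, and $\gamma_n=0$. In all types, therefore, $\gamma$ is determined by $M(\gamma)$.

\emph{The inequality.} For every real $u$,
$$u^2=\sum_{k\ge1}k\int_{-1/2}^{1/2}(1-2|\theta|)\,\mathbf 1_{|u-\theta|>k/2}\,d\theta .$$
Indeed both sides are even and vanish at $0$. For $u>0$ the derivative of the right side is $\sum_kk\max(0,1-|2u-k|)=2u$. Summing over $u\in M(x)$ and using \eqref{gamma}, we get
$$2|x|^2-2|\gamma|^2=\int_{-1/2}^{1/2}(1-2|\theta|)\sum_{k\ge1}k\bigl(\Lambda_k^*-\sigma_k(x,\theta)\bigr)\,d\theta .$$
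Let $x\in\Ce_\Or$. For all but finitely many $\theta$, we have $\sigma_k(x,\theta)=\sigma_k(y,\theta)$ for all $k$ and all $y$ close to $x$. So Proposition \ref{key} gives $|x|\ge|\gamma|$.

If equality holds, then $\sigma_k(x,\theta)=\Lambda^*_k$ for all $k$ and almost all $\theta$. Constancy in $\theta$ says that reflection in $\frac k2$ matches the points of $M(x)$ in $(\frac{k-1}2,\frac k2)$ with those in $(\frac k2,\frac{k+1}2)$. Since $M(x)$ is finite, there are no such points, and $M(x)\subset\half\mathbf Z$. Let $m_k$ be the multiplicity of $\frac k2$ in $M(x)$. Then $m_{k-1}+m_k=\lambda_k^*$ for all $k\ge1$, and these equations determine the $m_k$. Hence $x=\gamma$.

\emph{The ideal.} We claim that there is a completely prime primitive ideal $I$ with infinitesimal character $\gamma$ and associated variety $\overline\Or$.

Suppose that $\lambda$ has two columns of the same length $c$. Then $\Or$ is induced from the zero orbit of $GL_c$ and the orbit obtained by deleting these columns. The deletion does not change the parity of any row, so it deletes two columns of length $c$ from $\lambda^*$. Parabolic induction preserves complete primeness \cite{Co} and induces the associated orbit. It adjoins two strings of length $c$ to the infinitesimal character. So we may assume that the columns of $\lambda$ are distinct.

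If $\lambda=(2^{2m},1^2)$ in type $D$, then $\lambda^*$ has two columns of length $2m+1$, and $I$ is induced from $GL_{2m+1}$. In every other case $\Or$ is birationally rigid. We then take for $I$ the kernel of the map from $U(\dg)$ to the canonical quantization of $\mathbf C[\Or]$. It is completely prime with associated variety $\overline\Or$, and its infinitesimal character is computed in \cite[\S8.2]{LMM}. It is the union of the strings whose lengths are the columns of $\lambda$, modified as follows. For each free $j\ge1$ which occurs at least twice as a part, column $j$ loses a box and column $j+1$ gains one. In the symplectic case the first column also gains a box. When the columns of $\lambda$ are distinct, the resulting partition is $\lambda^*$. This proves the claim.

\emph{Conclusion.} Let $y$ be a generic point of the alcove of $\gamma^+$ close to $\gamma$, and let $e\in\Or(y)$. If $\lambda_k>\lambda_{k+1}$, then $\Lambda_k$ is good for $k$. By \eqref{gamma} and Corollary \ref{window}, $\Lambda_k(e)\ge\lfloor\Lambda^*_k\rfloor_k\ge\Lambda_k$ for these $k$. By concavity the inequality holds for all $k$, so $\Or\subset\overline{\Or(\gamma^+)}$. Lemma \ref{max} now gives $\gamma\in\Ce_\Or$ and $I=J(\gamma)$.
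\end{proof}

\section{Ideals and cells}

\begin{proof}[Proof of Theorem \ref{C}]
Let $G=SO_7$ and $\dG=Sp_6$. Take $y=(s,0.7,0.6)$, with $s$ large and $y$ regular. The alcove of $y$ belongs to $ST(\ideal)$, where
$$\ideal=\{\alpha\in\Phi^+\mid\alpha(y)>1\}=\{\varepsilon_1\pm\varepsilon_2,\ \varepsilon_1\pm\varepsilon_3,\ \varepsilon_1,\ \varepsilon_2+\varepsilon_3\}.$$

The corresponding $B$-stable ideal contains a regular nilpotent element of the Levi subalgebra with simple roots $\varepsilon_1-\varepsilon_2$ and $\varepsilon_2+\varepsilon_3$. This element has Jordan type $(3,3,1)$. Every element of the ideal raises the eigenvalues of $y$ on $\mathbf C^7$ by more than $1$. The longest chain in $M(y)$ has four points, so the fourth power of every element is zero. Hence $\Or_\ideal=(3,3,1)$.

The component group of this orbit has order $2$. Its two classes correspond to the regular orbits of the pseudo-Levi subalgebras of types $A_2$ and $D_2\times B_1$. Each of these has three positive roots. Since $d$ is defined by truncated induction of the sign representation in such cases \cite{S2}, both orbits $d(\Or_\ideal,C)$ have dimension $18-2\cdot3=12$.

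Now choose $\dn\subset\mathfrak{sp}_6$ with simple roots $\varepsilon_1-\varepsilon_2$, $\varepsilon_2+\varepsilon_3$ and $-2\varepsilon_3$. Let $\mathfrak u\subset\dn$ have weights $2\varepsilon_2$, $\varepsilon_2-\varepsilon_3$ and $-2\varepsilon_3$. Its elements have square zero and rank at most $2$, so it lies in the closure $Z$ of the orbit $(2,2,1,1)$. By Lemma \ref{tools}(3),
$$f=(1-e^{-\varepsilon_2-\varepsilon_3})\prod_{\beta\in\{2\varepsilon_1,\ \varepsilon_1\pm\varepsilon_2,\ \varepsilon_1\pm\varepsilon_3\}}(1-e^{-\beta})\in R_Z .$$
The constant term of $f$ is $1$. The exponent $-\varepsilon_2-\varepsilon_3$ shortens $y$, because $y_2+y_3>1$. Every other exponent has negative first coordinate, so it shortens $y$ when $s$ is large. By Lemma \ref{ball}(2), $\Or(y)\subset Z$. Since $\dim Z=10$, the orbit $\Or(y)$ is neither of the orbits $d(\Or_\ideal,C)$.
\end{proof}

\begin{thebibliography}{LMM}
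\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).
\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985).
\bibitem[B1]{B1} R. Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory 7 (2003).
\bibitem[B2]{B2} R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group}, Israel J. Math. 170 (2009).
\bibitem[B3]{B3} R. Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES 123 (2016).
\bibitem[CO]{CO} T. Chmutova and V. Ostrik, \emph{Calculating canonical distinguished involutions in the affine Weyl groups}, Experiment. Math. 11 (2002).
\bibitem[Co]{Co} N. Conze, \emph{Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes}, Bull. Soc. Math. France 102 (1974).
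\bibitem[GS]{GS} P. Gunnells and E. Sommers, \emph{A characterization of Dynkin elements}, Math. Res. Lett. 10 (2003); arXiv:math/0212089.
\bibitem[J]{J} A. Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).
\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.
\bibitem[L2]{L2} G. Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra 109 (1987).
\bibitem[L4]{L4} G. Lusztig, \emph{Cells in affine Weyl groups, IV}, J. Fac. Sci. Univ. Tokyo 36 (1989).
\bibitem[LX]{LX} G. Lusztig and N. Xi, \emph{Canonical left cells in affine Weyl groups}, Adv. Math. 72 (1988).
\bibitem[MMY]{MMY} L. Mason-Brown, D. Matvieievskyi and S. Yu, \emph{Unipotent representations of complex groups and extended Sommers duality}, preprint (2023).
\bibitem[M1]{M1} W. McGovern, \emph{Rings of regular functions on nilpotent orbits and their covers}, Invent. Math. 97 (1989).
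\bibitem[M2]{M2} W. McGovern, \emph{Completely prime maximal ideals and quantization}, Mem. Amer. Math. Soc. 108 (1994).
\bibitem[O]{O} V. Ostrik, \emph{On the equivariant $K$-theory of the nilpotent cone}, Represent. Theory 4 (2000).
\bibitem[Sh]{Shi} J.-Y. Shi, \emph{The Kazhdan--Lusztig cells in certain affine Weyl groups}, Lecture Notes in Math. 1179, Springer, 1986.
\bibitem[S1]{S1} E. Sommers, \emph{$B$-stable ideals in the nilradical of a Borel subalgebra}, Canad. Math. Bull. 48 (2005).
\bibitem[S2]{S2} E. Sommers, \emph{Lusztig's canonical quotient and generalized duality}, J. Algebra 243 (2001).
\bibitem[X]{Xi} N. Xi, \emph{Kazhdan--Lusztig basis and a geometric filtration of an affine Hecke algebra, II}, J. Eur. Math. Soc. 13 (2011).
\end{thebibliography}

\end{document}
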